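\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\dlog{\operatorname{dlog}}
\newcommand\Br{\operatorname{Br}}

\begin{document}
\begin{frontmatter}

\title{Universality and Undecidability of Linkage of Pfister Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that linkage of quadratic Pfister forms encodes arbitrary systems of polynomial equations. Let $E$ be a field of characteristic $2$ with $[E:E^2]=2$. To every affine variety $Z$ over $E$ we attach an explicit finite set of quaternion algebras which is linked over $E((t))$ if and only if $Z$ has a rational point. Consequently no algorithm decides linkage over $\F_2(z)((t))$, even for strongly tight sets. We also determine the patterns of linked subsets that occur over function fields of surfaces, over an algebraically closed field of characteristic $0$ or $2$. It is known that all triples are linked there, and we prove that there is no other constraint.
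\end{abstract}

\end{frontmatter}

\section{Introduction}

Whether two quaternion algebras have a common quadratic splitting field is decided by the isotropy of a single quadratic form, their Albert form. A similar criterion tells whether two $n$-fold Pfister forms are linked, that is, have a common $(n-1)$-fold factor \cite[Section~24]{EKM}. For larger sets there is an obvious necessary condition, called tightness: every element of the group they generate in $I_q^nF/I_q^{n+1}F$ must be represented by a Pfister form. Peyre \cite{Pey} found a tight triple of quaternion algebras which is not linked. Sivatski \cite{Siv} attached an invariant to tight triples, and Qu\'eguiner-Mathieu and Tignol \cite{QT} gave a cohomological criterion for such a triple to be linked, in characteristic not $2$.

Chapman, Gilat and Vishne \cite{CGV} looked for conditions of this kind for sets of any size. They attached an invariant $\Sigma_S$ to every finite tight set $S$. They proved that the invariants of all subsets vanish exactly when $S$ is {\bf strongly tight}, meaning that the group it generates in $I_q^nF$ consists of Pfister forms, and they showed that this does not suffice for linkage.

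Later work concerned fields over which every set is strongly tight. Over a $C_2$-field any three quaternion algebras are linked (\cite{Bec}, \cite[Corollary~5.3]{CDL}, \cite[Example~2.4]{Cha}). Answering a question of Becher, Chapman and Tignol \cite{CT} found four quaternion algebras over $\mathbb{C}(x,y)$ which are not linked, and Chapman \cite{Cha} found such a quadruple in characteristic~$2$. In each of these examples the failure is visible on at most four algebras. This leaves room for a general criterion for linkage, by finer invariants or by a test on subsets of bounded size.

We show that there is no algorithmic criterion, and no test on subsets of bounded size. Let $E$ be a field of characteristic $2$ with $[E:E^2]=2$. For every affine variety $Z$ over $E$ we write down a finite set of quaternion algebras which is linked over $E((t))$ if and only if $Z(E)\neq\emptyset$ (Theorem~\ref{universal}). It follows that linkage over $\F_2(z)((t))$ is undecidable, even for strongly tight sets (Theorem~\ref{undecidable}). Linkage is then also undecidable for $n$-fold forms, for each $n\geq2$, and over a field of characteristic $0$ (Corollary~\ref{othercases}).

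In Section~\ref{sec:minimal} we construct, for every $d\geq4$, a group of $2^d$ quaternion algebras over a $C_2$-field which is not linked although all its proper subgroups are. In Section~\ref{sec:surfaces} we deduce a classification. A family of subsets of $\{1,\dots,s\}$ describes the linked subsets of some $s$ quaternion algebras over the function field of some complex surface if and only if it is closed under taking subsets and contains all sets of size at most $3$ (Theorem~\ref{patterns}). The same holds in characteristic~$2$.

Both constructions rest on an obstruction to splitting built from iterates of the Cartier operator (Section~\ref{sec:obstruction}). Its first term is in the spirit of Kato's refined Swan conductor \cite{Kat}. We use Moore determinants to isolate the later terms, which carry much more information about a splitting field. The passage from characteristic $2$ to characteristic $0$ through a dyadic valuation is taken from \cite{CT}.

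Our methods do not cover odd characteristic. They give undecidability over the completion $\F_2(z)((t))$ and not over $\F_2(z,t)$ itself, and the surface in Theorem~\ref{patterns} depends on the pattern.

\section{Pfister forms and quaternion algebras}\label{sec:prelim}

Our general reference is \cite{EKM}. As in \cite{CGV}, a set of quadratic $n$-fold Pfister forms is {\bf right-linked} if the forms have a common quadratic $(n-1)$-fold Pfister factor, and {\bf left-linked} if they have a common bilinear one. We call it {\bf linked} if either holds. The two notions differ only in characteristic~$2$.

For $\alpha,\beta$ in a field $L$ with $\beta(1+4\alpha)\neq0$, we write
$$[\alpha,\beta)=L\langle u,j \mid u^2=u+\alpha,\ j^2=\beta,\ ju=(1-u)j\rangle .$$
We identify quaternion algebras with their norm forms. A set of quaternion algebras is linked if and only if it is split by a single extension of degree at most $2$. In characteristic $2$, left-linkage corresponds to purely inseparable extensions and right-linkage to separable ones. A finite left-linked set of quaternion algebras is right-linked, by a theorem of Chapman, Florence and McKinnie \cite{CFM}.

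The next two lemmas allow us to work only with quaternion algebras in characteristic~$2$.

\begin{lem}\label{folds}
Let $\varphi_1,\dots,\varphi_s$ be quadratic $2$-fold Pfister forms over a field $L$. The $n$-fold forms $\psi_i=\langle1,y_1\rangle\otimes\dots\otimes\langle1,y_{n-2}\rangle\otimes\varphi_i$ are linked over $L(y_1,\dots,y_{n-2})$ if and only if the $\varphi_i$ are linked over $L$.
\end{lem}
\begin{proof}
One direction is clear. Suppose the $\psi_i$ are linked. We may discard the hyperbolic $\varphi_i$. There is a possibly singular quadratic space $\rho$ of dimension $2^{n-1}$ which embeds isometrically in every $\psi_i$: take the common quadratic factor, or the form $u\mapsto b(u,u)$ for a common bilinear factor $b$.

Let $y$ be the last variable and $v$ the $y$-adic valuation. Write $\psi_i=\psi_i'\perp y\psi_i'$, where $\psi_i'$ is anisotropic and does not involve $y$. Then $v(\psi_i(u,u'))=\min\{2v(u),2v(u')+1\}$, where the value of a vector is the least value of a coordinate. Hence the sets $\Lambda_j=\{u : v(\rho(u))\geq j\}$ are lattices, with $\Lambda_0\supseteq \Lambda_1\supseteq \Lambda_2=y\Lambda_0$. The forms induced by $\rho$ on $\Lambda_0/\Lambda_1$ and by $y^{-1}\rho$ on $\Lambda_1/\Lambda_2$ do not depend on $i$, and both embed in every $\psi_i'$. One of them has dimension at least $\frac12\dim\rho$.

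Repeating this for each variable, we obtain a $2$-dimensional form over $L$ which embeds in every $\varphi_i$. It has a zero over a quadratic extension, and this extension splits all the $\varphi_i$.
\end{proof}

\begin{lem}\label{reduction}
Let $R$ be a valuation ring with fraction field $L$ and residue field $\bar L$ of characteristic $2$. Let $\alpha_i\in R$ and $\beta_i\in R^\times$ for $i=1,\dots,s$. If the algebras $[\alpha_i,\beta_i)$ are linked over $L$, then the algebras $[\bar\alpha_i,\bar\beta_i)$ are linked over $\bar L$. The converse holds if $R$ is henselian.
\end{lem}
\begin{proof}
Extend the valuation to a common splitting field of degree at most $2$. A primitive isotropic vector of each norm form reduces to an isotropic vector over the new residue field, which has degree at most $2$ over $\bar L$. Conversely, the reduced algebras have a common separable splitting field of degree at most $2$. Its unramified lift splits the $[\alpha_i,\beta_i)$ by Hensel's lemma.
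\end{proof}

We will often use Moore's determinant \cite[Section~1.3]{Gos}: in characteristic $2$, elements $\mu_1,\dots,\mu_r$ are linearly independent over $\F_2$ if and only if the matrix $(\mu_i^{2^l})_{1\leq i\leq r,\,0\leq l<r}$ is invertible.

\section{An obstruction to splitting}\label{sec:obstruction}

Let $K$ be a field of characteristic $2$. The rule $\alpha\dlog\beta\mapsto[\alpha,\beta)$ defines a homomorphism from $\Omega^1_K$ onto ${}_2\!\Br(K)$, compatible with field extensions. Its kernel is generated by the exact forms and the forms $(\alpha^2+\alpha)\dlog\beta$ \cite[Theorem~9.2.4]{GS}. We write $\omega\sim\omega'$ if two forms have the same Brauer class, and say that $K$ splits $\omega$ if $\omega\sim0$ over $K$.

Now let $K=\bar K((\pi))$, where $[\bar K:\bar K^2]=2$, and fix $w\in\bar K\setminus\bar K^2$. Let $v$ be the valuation with $v(\pi)=1$, and let $\OO$ be its ring. Every $f\in K$ can be written uniquely as
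$$f=f_0^2+wf_1^2+\pi f_2^2+w\pi f_3^2 .$$
We put
$$\tau(f)=f_0,\qquad \partial_wf=wf_1^2+w\pi f_3^2,\qquad \partial_\pi f=\pi f_2^2+w\pi f_3^2,$$
so that $df=\partial_wf\dlog w+\partial_\pi f\dlog\pi$. For $c_n\in\bar K$ we have $\tau(\sum c_n\pi^n)=\sum\tau(c_{2n})\pi^n$, and $\partial_\pi$ retains the terms of odd degree. Every $f\in\bar K$ is uniquely a sum $\sum_{0\leq n<2^l}w^ny_n^{2^l}$ with $y_n\in\bar K$, and then
\begin{equation}\label{coordinates}
\tau^l(w^jf)=w^{(j+n)/2^l}y_n,\qquad\text{where } n\equiv-j \pmod{2^l}.
\end{equation}

For $\omega=a\dlog w+b\dlog\pi$ define
$$v(\omega)=\min\{v(a),v(b)\},\quad C\omega=\tau(a)\dlog w+\tau(b)\dlog\pi,\quad D\omega=\partial_\pi a+\partial_wb .$$
Thus $d\omega=D\omega\,\dlog w\wedge\dlog\pi$, and $C$ extends the Cartier operator from closed forms to all forms. Both $C$ and $D$ are additive, and for $c\in K$ we have
$$C(c^2\omega)=c\,C\omega,\quad D(c^2\omega)=c^2D\omega,\quad v(C\omega)\geq\tfrac12v(\omega),\quad v(D\omega)\geq v(\omega).$$
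Also $v(\dlog\beta)\geq0$ for every $\beta\in K^\times$.

We will simplify Brauer classes by two rules. First, $\omega\sim0$ whenever $v(\omega)>0$, by Hensel's lemma. Second,
\begin{equation}\label{rule}
c^{2^l}f\dlog w\ \sim\ c\,\tau^l(f)\dlog w\qquad(c\in K,\ f\in\bar K).
\end{equation}
Indeed, if $f=f_0^2+wf_1^2$ then $c^2f\dlog w=(cf_0)^2\dlog w+d(wc^2f_1^2)$. This gives the case $l=1$, and the general case follows by induction.

Since $DC^l\omega\in\OO$ for large $l$, the following sum makes sense.

\begin{prop}\label{obstruction}
If $K$ splits $\omega$, then $\sum_{l\geq0}DC^l\omega=0$ in $K/\OO$.
\end{prop}
\begin{proof}
The sum is additive in $\omega$. Exact forms are killed by both $C$ and $D$. The form $\alpha^2\dlog\beta$ is closed, and $C$ maps it to $\alpha\dlog\beta$. So these two forms give the same sum.
\end{proof}

\subsection{Quadratic extensions of $E((t))$}

From now on $E$ is a field of characteristic $2$ with $[E:E^2]=2$, we fix $z\in E\setminus E^2$, and $F=E((t))$. An extension $K/F$ of degree at most $2$ has one of three types, and we choose $w$ and $\pi$ accordingly.
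\begin{enumerate}
\item[(U)] The extension is unramified, possibly trivial. We take $\bar K\supseteq E$, $w=z$ and $\pi=t$.
\item[(I)] The residue field is $E(\sqrt z)$. We take $\pi=t$, any coefficient field $\bar K\subseteq\OO$, and the element $w\in\bar K$ with $z\equiv w^2\pmod t$. Then $\tau(z)\equiv w \pmod t$, so $\partial_w\tau(z)$ is a unit.
\item[(R)] The extension is ramified. We take $\bar K=E$, $w=z$ and any uniformizer $\pi$. Here $v(t)=2$.
\end{enumerate}

By using several multiples of one form, we can make each term in Proposition~\ref{obstruction} vanish separately.

\begin{lem}\label{separation}
Let $[K:F]\leq2$, and let $\omega\in\Omega^1_K$ satisfy $v(\omega)>-2^r$. If $K$ splits $z^{2^ri}\omega$ for $0\leq i<r$, then $DC^l\omega\in\OO$ for every $l\geq0$.
\end{lem}
\begin{proof}
For $l\geq r$ this follows from the bound on $v(\omega)$. Proposition~\ref{obstruction} then gives
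$$\sum_{0\leq l<r}z^{2^{r-l}i}\,DC^l\omega\in\OO\qquad(0\leq i<r).$$
Up to the order of its columns, the matrix of this system is the Moore matrix of $1,z^2,\dots,z^{2(r-1)}$. It is invertible over $E\subseteq\OO$, because $z$ is transcendental over $\F_2$.
\end{proof}

\section{A set with a prescribed family of slots}\label{sec:slots}

We construct a set of algebras whose common quadratic splitting fields are, to high precision, parametrized by $E^N$. Fix $N\geq1$ and put
$$a_i=1+4^{i+1}\ \ (0\leq i\leq N),\qquad q=4^{N+2},\qquad m=8q=2^\ell,\qquad T=t^{-3}.$$
For $x=(x_1,\dots,x_N)\in E^N$ let
$$\delta(x)=\sum_{i=1}^Nz^{a_i}x_i^m .$$
Let $J$ be the set of integers $0\leq j<2m$ such that $j+a_i\not\equiv0\pmod m$ for $i=1,\dots,N$. It contains all $0\leq j<m/2$. Consider the forms
$$\omega_*=zt^{-2}\dlog t,\qquad \omega_j=z^jT^m\,dT=z^jT^{m+1}\dlog t\quad(j\in J).$$
Let $S_0$ be the set of quaternion algebras given by $z^{8mi}\omega$, where $\omega$ is one of these forms and $0\leq i<\ell+3$. Each of them has the shape $[z^at^{-b},t)$.

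\begin{prop}\label{slots}
\begin{enumerate}
\item For every $x\in E^N$, the field $F(\sqrt{T+\delta(x)})$ splits $S_0$.
\item Suppose that $[K:F]\leq2$ and $K$ splits $S_0$. Then $K$ has type {\rm(R)}, and there are $\sigma\in K$ and $x\in E^N$ such that
\begin{equation}\label{shape}
T\equiv\sigma^2+\delta(x)\pmod{\pi^m\OO}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
1. Write $\delta=\delta(x)$. The field has type (R), and over it $dT=d\delta=\delta\dlog z$. Since $\dlog t=dT/T$, we get $\omega_*=zt\delta\dlog z$, which has positive value. So its multiples by powers of $z$ are split. By \eqref{rule},
$$z^{8mi}\omega_j=(z^{8i}T)^mz^j\delta\dlog z\ \sim\ z^{8i}T\,\tau^\ell(z^j\delta)\dlog z,$$
and $\tau^\ell(z^j\delta)=0$ for $j\in J$ by \eqref{coordinates}.

2. Over $K$, the forms $\omega_*$ and $\omega_j$ have value at least $-6(m+1)>-2^{\ell+3}$. By Lemma~\ref{separation}, all the elements $DC^l\omega_*$ and $DC^l\omega_j$ lie in $\OO$. In type (U) we would have $D\omega_*=zt^{-2}$, and in type (I) we would have $DC\omega_*=t^{-1}\partial_w\tau(z)$. Neither lies in $\OO$. Hence $K$ has type (R), and $v(T)=-6$.

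Put $a=\partial_zT$ and $b=\partial_\pi T$. From $D\omega_1=zT^mb$ we get $v(b)\geq6m$. For $0\leq l<\ell$ and $j\in J$,
$$DC^l\omega_j=T^{m/2^l}\bigl(\partial_\pi\tau^l(z^ja)+\partial_z\tau^l(z^jb)\bigr).$$
The second term in the parentheses has value at least $6m/2^l$. Therefore
\begin{equation}\label{small}
v\bigl(\partial_\pi\tau^l(z^ja)\bigr)\geq6m/2^l .
\end{equation}
Write $a=\sum_{n\geq-6}c_n\pi^n$ with $c_n\in E$. Let $-6\leq n<m$ with $n\neq0$, and write $n=2^ln'$ with $n'$ odd. Then $l<\ell$. The coefficient of $\pi^{n'}$ in $\partial_\pi\tau^l(z^ja)$ is $\tau^l(z^jc_n)$, and it vanishes by \eqref{small}. Since $J$ meets every residue class modulo $2^l$, \eqref{coordinates} gives $c_n=0$. Thus $a\equiv c_0\pmod{\pi^m\OO}$. With $\sigma=\tau(T)$ we obtain
$$T=\sigma^2+a+b+\partial_zb\equiv\sigma^2+c_0\pmod{\pi^m\OO}.$$
In particular $v(\sigma)=v(\partial_\pi\sigma)=-3$.

It remains to find $c_0$. We have $C^\ell\omega_j=T\,C^\ell(z^jdT)$ and $v(dT-c_0\dlog z)\geq m$. So $C^\ell\omega_j$ differs from $\sigma^2\tau^\ell(z^jc_0)\dlog z$ by a form of value at least $-5$. Applying $DC$, we get
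$$DC^{\ell+1}\omega_j\equiv\tau^{\ell+1}(z^jc_0)\,\partial_\pi\sigma\pmod{\pi^{-2}\OO}.$$
Hence $\tau^{\ell+1}(z^jc_0)=0$ for all $j\in J$. Write $c_0=\sum_{0\leq n<2m}z^ny_n^{2m}$. By \eqref{coordinates}, $y_n=0$ unless $n\equiv a_i\pmod m$ for some $1\leq i\leq N$. So $c_0=\delta(x)$, where $x_i=y_{a_i}^2+zy_{a_i+m}^2$.
\end{proof}

\section{From equations to linkage}\label{sec:equations}

We keep the notation of Section~\ref{sec:slots}. Each algebra that we now add to $S_0$ imposes one equation on $x$. Call a polynomial {\bf special} if it has the shape
$$P=\sum_{0\leq i,j\leq N}c_{ij}X_i^2X_j\qquad(c_{ij}\in E).$$
To such a polynomial we attach the quaternion algebra
$$Q_P=\bigl[\,g\,(T+z^{a_0})^{q+3},\,z\,\bigr),\qquad\text{where } g=\sum_{i,j}c_{ij}^mz^{-2a_i-a_j}.$$

\begin{prop}\label{oneequation}
Let $K/F$ have type {\rm(R)}, and suppose that \eqref{shape} holds for some $\sigma\in K$ and $x\in E^N$. Then $K$ splits $Q_P$ if and only if $P(1,x_1,\dots,x_N)=0$.
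\end{prop}
\begin{proof}
Put $x_0=1$, $y=\sum_{i=0}^Nz^{a_i}x_i^m$ and $c=\sigma^2+y$. The difference $(T+z^{a_0})^{q+3}-c^{q+3}$ has value at least $m-6(q+2)>0$. So over $K$ the algebra $Q_P$ has the class of
$$gc^{q+3}\dlog z=c^q\,(\sigma^6g+\sigma^4gy+\sigma^2gy^2+gy^3)\dlog z .$$
Since $a_i\equiv1\pmod4$, both $g$ and $y$ lie in $zE^4$. Hence $\tau(g)=\tau^2(gy)=\tau(gy^2)=0$, and the first three terms are split by \eqref{rule}.

For the last term we have
$$y^3=y^2y=\sum_{i,j}z^{2a_i+a_j}(x_i^2x_j)^m .$$
The integers $2a_i+a_j=3+2\cdot4^{i+1}+4^{j+1}$ are smaller than $q=2^{\ell-3}$, and their digits in base $4$ determine the ordered pair $(i,j)$. Therefore $\tau^{\ell-3}(gy^3)=p^8$, where $p=P(1,x_1,\dots,x_N)$. Using \eqref{rule} again, and $\tau(y)=0$, we find that $Q_P$ has the class of
$$(\sigma^2+y)p^8\dlog z\ \sim\ \sigma p^4\dlog z .$$
This is trivial if $p=0$. If $p\neq0$, then $D$ maps the last form to an element of value $-3$, while $DC^l$ maps it to an element of larger value for every $l\geq1$. By Proposition~\ref{obstruction} it is not split.
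\end{proof}

\begin{thm}\label{universal}
Let $Z$ be the affine scheme defined by a finite system of polynomial equations over $E$. There is a finite set $S_Z$ of quaternion algebras over $E(t)$, given explicitly in terms of the equations, such that for every separable algebraic extension $E'/E$ the following are equivalent:
\begin{enumerate}
\item $Z(E')\neq\emptyset$.
\item $S_Z$ is left-linked over $E'((t))$.
\item $S_Z$ is right-linked over $E'((t))$.
\end{enumerate}
\end{thm}
\begin{proof}
By introducing variables for intermediate results, we may assume that every equation has one of the shapes $X_k=c$, $X_k=X_i+X_j$ or $X_k=X_iX_j$. Replace each equation of the last kind by the two equations $Y=X_j^2$ and $X_k^2=X_i^2Y$, with a new variable $Y$. This does not affect solvability in any field containing $E$. Homogenize to degree $3$ by a variable $X_0$. The system now reads $P_k(1,x_1,\dots,x_N)=0$ for finitely many special polynomials $P_k$. Let $S_Z$ consist of $S_0$ and the algebras $Q_{P_k}$.

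We have $[E':E'^2]=2$ and $z\notin E'^2$, and the construction gives the same algebras over $E'$. So we may assume that $E'=E$.

If $x$ is a solution, then $F(\sqrt{T+\delta(x)})$ splits $S_Z$ by Propositions~\ref{slots}.1 and~\ref{oneequation}. This proves $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is \cite{CFM}. Finally, suppose that an extension of degree at most $2$ splits $S_Z$. Proposition~\ref{slots}.2 provides a point $x\in E^N$, which is a solution by Proposition~\ref{oneequation}.
\end{proof}

\subsection{Undecidability}

Videla \cite{Vid} proved that no algorithm decides whether a finite system of polynomial equations with coefficients in $\F_2[z]$ has a solution in $\F_2(z)$.

\begin{thm}\label{undecidable}
Let $F=\F_2(z)((t))$. No algorithm decides, given finitely many $\alpha_i\in\F_2(z,t)$ and $\beta_i\in\F_2(z,t)^\times$, whether the algebras $[\alpha_i,\beta_i)$ are linked over $F$. The same holds for left-linkage. Both statements remain true if the algorithm is only required to be correct on sets that are strongly tight over $F$.
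\end{thm}
\begin{proof}
Given a system $f_k(x)=0$ over $\F_2[z]$, define $Z$ by
$$u(u^3+u+1)=0,\qquad (u^3+u+1)f_k(x)=0\ \text{ for all }k,$$
where $u$ is a new variable. Then $Z$ has a point over $\F_2(z)$ if and only if the given system does. The set $S_Z$ is computable from the system. By Theorem~\ref{universal} and Videla's theorem, it suffices to show that $S_Z$ is always strongly tight.

The scheme $Z$ has a point over $\F_8(z)$. So $S_Z$ is left-linked over the cubic extension $F'=\F_8(z)((t))$, and hence strongly tight over $F'$ \cite[Section~3]{CGV}. Let $\varphi$ be the anisotropic part over $F$ of a sum of norm forms from $S_Z$, and assume $\varphi\neq0$. By Springer's theorem \cite[Corollary~18.5]{EKM}, $\varphi$ stays anisotropic over $F'$, so it becomes a $2$-fold Pfister form there. Applying Springer's theorem to $\varphi\perp\langle1\rangle$, we see that $\varphi$ represents $1$ over $F$. A $4$-dimensional form in $I_q^2F$ which represents $1$ is a Pfister form.
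\end{proof}

In particular, linkage is undecidable among the sets for which all the invariants $\Sigma$ of \cite{CGV} vanish.

\begin{cor}\label{othercases}
Let $F=\F_2(z)((t))$.
\begin{enumerate}
\item For every $n\geq2$, linkage over $F(y_1,\dots,y_{n-2})$ is undecidable for strongly tight finite sets of $n$-fold Pfister forms with entries in $\F_2(z,t,y_1,\dots,y_{n-2})$.
\item Let $L$ be a complete discretely valued field of characteristic $0$ with residue field $F$, and choose lifts of $z$ and $t$ to $L$. Linkage over $L$ is undecidable for finite sets of quaternion algebras with entries in $\mathbb{Q}(z,t)$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem~\ref{undecidable} with Lemma~\ref{folds} and Lemma~\ref{reduction}, respectively.
\end{proof}

\section{Linkage of proper subgroups does not imply linkage}\label{sec:minimal}

In this section $E=\kappa(z)$, where $\kappa$ is algebraically closed of characteristic $2$. By Tsen's theorem $E$ is a $C_1$-field and $\Br(E)=0$. Hence $F=E((t))$ is a $C_2$-field \cite{Gre}.

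\begin{thm}\label{minimal}
For every $d\geq4$ there is a subgroup of ${}_2\!\Br(F)$ of order $2^d$, consisting of quaternion algebras, which is not linked although all its proper subgroups are linked.
\end{thm}

Put $M=2^{d-2}-2$, so that $M\equiv2\pmod4$, and let
$$A=(z^2+z^3)\,t^{-1}\dlog z,\qquad B=zt^{-M}\dlog t .$$
Let $\lambda_i=z^{2i}$ for $i=1,\dots,d$. Their Moore matrix is invertible over $E^2$, so there are $g_i,h_i\in E$ such that for $0\leq l<d$,
\begin{equation}\label{dual}
\sum_i\lambda_i^{2^l}g_i^2=\begin{cases}1&l=1,\\0&l\neq1,\end{cases}\qquad
\sum_i\lambda_i^{2^l}h_i^2=\begin{cases}1&l=d-1,\\0&l\neq d-1.\end{cases}
\end{equation}
The $h_i$ are linearly independent over $\F_2$. Otherwise, after renumbering, $h_d=\sum_{i<d}e_ih_i$ with $e_i\in\F_2$. Then $\sum_{i<d}(\lambda_i+e_i\lambda_d)^{2^l}h_i^2=0$ for $0\leq l\leq d-2$. Moore's determinant forces all the $h_i$ to vanish, contrary to \eqref{dual}.

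The group in Theorem~\ref{minimal} is generated by the classes of the forms
$$\theta_i=g_i^2A+h_i^2B\qquad(i=1,\dots,d).$$

\begin{prop}\label{notlinked}
No extension $K/F$ of degree at most $2$ splits all of $\theta_1,\dots,\theta_d$.
\end{prop}
\begin{proof}
Suppose that $K$ does. For $l\geq0$ put $\xi_l=\sum_i\lambda_i^{2^l}\theta_i$. By \eqref{dual}, $\xi_1=A$, $\xi_{d-1}=B$, and $\xi_l=0$ for all other $l<d$. Every $\xi_l$ lies in $EA+EB$, so $v(\xi_l)\geq-Mv(t)$.

Apply Proposition~\ref{obstruction} to $\theta_i$, multiply by $\lambda_i^{2^j}$ and sum over $i$. Since the $\lambda_i$ are squares of units, we obtain for every $j\geq0$ the relation
\begin{equation}
\sum_{l\geq0}DC^l\xi_{j+l}=0\quad\text{in }K/\OO. \tag{$R_j$}
\end{equation}
Its term of index $l$ has value at least $-Mv(t)/2^l$.

In type (U), the first term of $(R_{d-1})$ is $DB=zt^{-M}$, and the others have larger value. In type (I), the first term of $(R_{d-2})$ is zero, the second is $DCB=t^{-M/2}\partial_w\tau(z)$, and the others have larger value. Both cases are impossible. So $K$ has type (R), and
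$$t^{-1}=u\pi^{-2}+\cdots,\qquad u=a^2+zb^2\in E^\times\quad(a,b\in E).$$

In $(R_0)$ the terms with $l\geq d-1$ lie in $\OO$, because $2M<2^{d-1}$. Hence $DCA\in\OO$. The coefficient of $\pi^{-1}$ in $DCA$ is $\tau((z^2+z^3)u)=za+z^2b$. Therefore $a=zb$, and $u=b^2(z^2+z)$ with $b\neq0$.

Since $v(t)$ is even, $v(\dlog t-\dlog u)>0$. So $\pi^{2M}B$ differs by a form of positive value from $f\dlog z$, where
$$f=zu^{M-1}\partial_zu=u^{M-2}b^4(z^4+z^3).$$
We have $\tau^2(f)=u^{(M-2)/4}bz\neq0$. As $M/2$ is odd, it follows that $v(DC^2B)=-M/2$.

Now consider $(R_{d-3})$. Its term of index $1$ is zero, its term of index $2$ is $DC^2B$, and the later terms have value at least $-M/4$. We reach a contradiction once we know that $D\xi_{d-3}\in\OO$. For $d\geq5$ we have $\xi_{d-3}=0$. For $d=4$ we have $\xi_{d-3}=A$ and $M=2$. In that case $(R_3)$ shows that $DB=zt^{-2}\,\partial_\pi t/t$ has value at least $-2$. So $v(\partial_\pi t/t)\geq2$, and $DA=(z^2+z^3)t^{-1}\,\partial_\pi t/t$ lies in $\OO$.
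\end{proof}

\begin{prop}\label{hyperplanes}
Let $W\subseteq\F_2^d$ be a hyperplane. There is a quadratic extension of $F$ which splits $\sum_ie_i\theta_i$ for every $(e_1,\dots,e_d)\in W$.
\end{prop}
\begin{proof}
Let $d=4$. Over the $C_2$-field $F$ every Albert form is isotropic, so our classes are quaternion algebras. Any three quaternion algebras over a $C_2$-field are linked, since this amounts to two quadratic equations in nine variables \cite[Example~2.4]{Cha}.

Now let $d\geq5$. Given $\gamma,\epsilon_0,\dots,\epsilon_{d-3}\in E$, put $\epsilon=\sum_l\epsilon_l\pi^{-2^l}$ in $K=E((\pi))$. Since $2^{d-3}<M$, Hensel's lemma provides $y\in\pi\OO$ with
$$z\pi^{-M}y\,(1+zy^2)^{M/2-1}=\epsilon .$$
We make $K$ a quadratic extension of $F$ by setting
$$t^{-1}=\pi^{-2}UV,\qquad U=1+zy^2,\qquad V=1+\gamma\pi^{2M-1}.$$

Let $g,h\in E$. We compute the class of $g^2A+h^2B$ over $K$. We have $B=z\pi^{-2M}U^MV^M(\dlog U+\dlog V)$. Moreover $V^M\equiv1\pmod{\pi^{4M-2}}$ and $U\equiv V\equiv1\pmod{\pi^2}$. So, up to forms of positive value, $h^2B$ equals
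$$(h\epsilon)^2(1+zy^2)\dlog z+h^2z\,d(\gamma\pi^{-1}).$$
The form $(h\epsilon y)^2z\dlog z$ is exact, and $h^2z\,d(\gamma\pi^{-1})\sim\gamma\pi^{-1}d(h^2z)$. By \eqref{rule},
$$h^2B\ \sim\ \pi^{-1}\Bigl(z\gamma h^2+\sum_l\tau^l(h\epsilon_l)\Bigr)\dlog z .$$
Next, $g^2A$ differs from $g^2(z^2+z^3)\pi^{-2}\dlog z$ by an element of $\OO\dlog z$. Such an element is split, because $\Br(E)=0$. Hence $g^2A\sim zg\pi^{-1}\dlog z$.

A basis of $W$ gives forms $G_j^2A+H_j^2B$, for $j=1,\dots,d-1$, where $G_j,H_j\in E$ and the $H_j$ are linearly independent over $\F_2$. It suffices to solve
$$z\gamma H_j^2+\sum_{l=0}^{d-3}\tau^l(H_j\epsilon_l)=zG_j\qquad(j=1,\dots,d-1).$$
As $\gamma$ and the $\epsilon_l$ vary, the vectors of left-hand sides form an $E$-subspace of $E^{d-1}$, since $c\,\tau^l(f)=\tau^l(c^{2^l}f)$. Let $(\nu_j)$ be orthogonal to this subspace. Varying one unknown at a time gives
$$\sum_j\nu_jH_j^2=0,\qquad\sum_j\nu_j^{2^l}H_j=0\quad(0\leq l\leq d-3).$$
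Raising these equations to suitable powers of $2$, we get $\sum_j\nu_j^{2^{d-3}}H_j^{2^i}=0$ for $0\leq i\leq d-2$. By Moore's determinant all the $\nu_j$ vanish. So the subspace is all of $E^{d-1}$, and the system has a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
By Propositions~\ref{notlinked} and~\ref{hyperplanes}, the group generated by the classes of the $\theta_i$ is not the image of a hyperplane of $\F_2^d$, so it has order $2^d$. Every proper subgroup is split by a quadratic extension, and the whole group is not. In particular every element is the class of a quaternion algebra.
\end{proof}

\section{Function fields of surfaces}\label{sec:surfaces}

We conclude by placing the examples of Section~\ref{sec:minimal} at different valuations of one function field.

\begin{thm}\label{patterns}
Let $k$ be an algebraically closed field of characteristic $0$ or $2$. The following are equivalent for a family $\Delta$ of subsets of $\{1,\dots,s\}$:
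\begin{enumerate}
\item $\Delta$ is closed under taking subsets and contains every subset of size at most $3$.
\item There are a finite extension $L$ of $k(z,t)$ and quaternion algebras $Q_1,\dots,Q_s$ over $L$ such that $\{Q_i : i\in I\}$ is linked if and only if $I\in\Delta$.
\end{enumerate}
\end{thm}
\begin{proof}
The implication $(2)\Rightarrow(1)$ holds because $L$ is a $C_2$-field. Assume (1).

Choose a valuation ring $R$ of $k(z,t)$ with residue field $\kappa(z,t)$, where $\kappa$ is algebraically closed of characteristic $2$. In characteristic $2$ we take $R=k(z,t)$. In characteristic $0$ we extend the $2$-adic valuation to $k$ and take its Gauss extension.

Let $I_1,\dots,I_p$ be the minimal subsets not in $\Delta$. Each has at least four elements. Choose distinct $c_1,\dots,c_p\in\kappa$, and let $F_j=\kappa(z)((t-c_j))$. For $i\in I_j$, let the $Q_{ij}$ be generators of the group of Theorem~\ref{minimal} over $F_j$, with $d=|I_j|$. For $i\notin I_j$, let $Q_{ij}$ be split.

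The class of $[\alpha,\beta)$ over $F_j$ is unchanged by small perturbations of $\alpha$ and $\beta$, by Hensel's lemma. By weak approximation in $\kappa(z,t)$, there are $\alpha_i\in R$ and $\beta_i\in R^\times$ such that $[\bar\alpha_i,\bar\beta_i)\cong Q_{ij}$ over $F_j$ for all $i$ and $j$. Put $Q_i=[\alpha_i,\beta_i)$.

Let $I\in\Delta$ be nonempty. For every $j$ the set $I\cap I_j$ is a proper subset of $I_j$, so the algebras $Q_{ij}$ with $i\in I$ are right-linked. Thus there is $\nu_j\in F_j$ such that each of them contains an element of trace $1$ and norm $\nu_j$. The elements of trace $1$ form an affine space, so we may apply weak approximation again and lift to $R$. For each $i\in I$ we find an element of $Q_i$ of trace $1$ and norm $n_i\in R$, such that $\bar n_i-\nu_j$ has positive value in $F_j$ for every $j$. Fix $i_0\in I$, and consider the polynomials
\begin{equation}\label{polys}
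X^2-X+n_i+n_{i_0}-4n_in_{i_0}\qquad(i\in I).
\end{equation}
Their reductions have two distinct roots in every $F_j$. Over a field in which the polynomials \eqref{polys} have roots, the quadratic \'etale algebras defined by $X^2-X+n_i$, for $i\in I$, are all isomorphic. This is clear in characteristic $2$. In characteristic $0$ it holds because the discriminant of \eqref{polys} is $(1-4n_i)(1-4n_{i_0})$.

Let $L$ be the splitting field of the polynomials \eqref{polys}, taken over all nonempty $I\in\Delta$. Then $\{Q_i : i\in I\}$ is linked over $L$ for every $I\in\Delta$.

Finally, extend the valuation to $L$. The polynomials \eqref{polys} are monic over $R$ with separable reductions, so the residue field of $L$ is generated over $\kappa(z,t)$ by the roots of these reductions. It therefore embeds in every $F_j$. If $\{Q_i : i\in I_j\}$ were linked over $L$, then $\{Q_{ij} : i\in I_j\}$ would be linked over $F_j$ by Lemma~\ref{reduction}, which is false. Every subset not in $\Delta$ contains some $I_j$, and this proves (2).
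\end{proof}

\begin{cor}
For all $n\geq2$ and $d\geq4$ there is a strongly tight set of $d$ quadratic $n$-fold Pfister forms, over a function field in $n$ variables over $k$, which is not linked although all its proper subsets are.
\end{cor}
\begin{proof}
Apply Theorem~\ref{patterns} to the family of proper subsets of $\{1,\dots,d\}$. Over the $C_2$-field $L$, an anisotropic form in $I_q^2L$ has dimension $0$ or $4$, and in the latter case it represents $1$. So the norm forms of the $Q_i$ form a strongly tight set. Multiplication by a bilinear Pfister form preserves this property, and Lemma~\ref{folds} completes the proof.
\end{proof}

\end{document}
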